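\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Sliding and anchored boundary conditions for corner-sharing networks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of corner-sharing simplices is locally isostatic in any dimension $d$. Theran \emph{et al.} gave boundary conditions that make finite generic samples isostatic when $d=2$. We obtain such conditions for every $d$, for networks whose rings are even and which satisfy Hall's matching condition with surplus $d$. It is enough to let each unshared corner slide on a flat of dimension $d/2$, rounded up or down along an Euler tour when $d$ is odd. The sample may have any shape and any number of holes. We also give a criterion for immobilizing half of the corners instead, and prove a rigidity theorem for closed networks. In the plane the method allows rings of all sizes and removes the need for a boundary cycle. No characterization of generic rigidity is available for $d\ge4$, and our proof does not use one. It rests on an entropy-type inequality for transcendence degrees.
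\end{abstract}

\maketitle

\section{Introduction}

A model of a network solid has to stop somewhere, and some rule must stand in for the material that is left out. The choice of rule is most delicate when constraints and degrees of freedom are in exact balance. A single misplaced constraint can then stress one part of the sample and leave another part floppy.

The standard examples are networks of rigid simplices, freely jointed in pairs at their corners: triangles in a silica bilayer, and tetrahedra in bulk silica and zeolites. A simplex in $\R^d$ has
\[
D=d(d+1)/2
\]
degrees of freedom. It is charged half of the $d$ constraints at each of its $d+1$ corners, which is again $D$. A finite sample with $t$ unshared corners therefore lacks $dt/2$ constraints. The problem is to put them back at the surface so that neither a motion nor a stress survives.

Theran, Nixon, Ross, Sadjadi, Servatius and Thorpe \cite{TNRSST} solved this problem for generic \emph{triangle ring networks} in the plane. One may attach a slider \cite{ST} to every unshared corner, or immobilize alternate corners along a cycle that visits the whole boundary. Their proofs check the counting conditions of Tay and Whiteley \cite{Tay,Wh} and of Katoh and Tanigawa \cite{KT}. Jord\'an \cite{Jor} had earlier studied the closed planar networks.

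For $d\ge3$ the analogous counts do not rule out stress. Dimension three has recently been settled in another way. Jackson, Jord\'an and Vill\'anyi \cite{JJV} proved a min--max formula for body-pin graphs in the cofactor matroid. Jackson and Tanigawa \cite{JT} proved Graver's maximality conjecture, which by \cite{CJT} identifies that matroid with the rigidity matroid.\footnote{I also recall, but have not been able to check, a 2026 preprint of D.~Zheng that proves the three-dimensional body-pin formula by bounding the dimensions of loci of degenerate configurations. Nothing below depends on it.}

That route ends at $d=3$, since the maximality conjecture is false for $d\ge4$ (see \cite{JT}). The results known in all dimensions do not apply to corner-sharing networks either. They concern bodies joined by bars or hinges \cite{Tay,Wh,KT}, or frameworks in which every joint slides \cite{JNT}, or graphs of connectivity $d(d+1)$ \cite{Vil}. The joints of our networks have degree at most $2d$.

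In this paper we give boundary conditions that work in every dimension. We assume that all rings are even, as in cristobalite, and impose one connectivity hypothesis that can be tested by bipartite matching. The main result (Theorem~\ref{thm:slide} and Corollary~\ref{cor:uniform}) is that every such sample becomes isostatic when each unshared corner is confined to a generic flat of dimension $d/2$. For odd $d$, half of the flats have dimension $(d-1)/2$ and half have dimension $(d+1)/2$. In particular, the free sample has no stress and has exactly the number of modes that Maxwell counting predicts. To my knowledge even this consequence is new for every $d\ge4$.

The same argument gives boundary conditions with immobilized corners (Theorem~\ref{thm:anchor}) and the rigidity of closed networks (Theorem~\ref{thm:closed}). In the plane it needs no assumption on ring sizes. There it shows that every connected stress-free network can be anchored, whether or not it has the boundary cycle required in \cite{TNRSST} (Theorem~\ref{thm:plane}).

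\section{Combinatorial anchoring}

Corner positions and slider directions are \emph{generic} throughout, meaning that their coordinates are algebraically independent over $\Q$. Motions are first-order motions. A system is \emph{stress-free} if its linear constraints are independent, and a network with boundary conditions is \emph{isostatic} if its constraint matrix is square and nonsingular. The determinant is a polynomial with rational coefficients. So one nonsingular instance shows that generic instances, and almost all instances, are isostatic.

\subsection{Even ring networks}

Fix $d\ge2$. A \emph{network} is a finite simple graph $G$ of maximum degree at most $d+1$. Its vertices are $d$-simplices and its edges are shared corners. A simplex of degree $k$ has $d+1-k$ \emph{free corners}. For a set $S$ of simplices, let $t(S)$ be the number of its free corners, $\delta(S)$ the number of edges leaving it, and $\Gamma(S)$ its set of neighbors. If $G$ has $n$ simplices, $e$ edges and $t$ free corners, then $2e+t=(d+1)n$, so
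\begin{equation}\label{eq:maxwell}
Dn=de+dt/2 .
\end{equation}

We call $G$ an \emph{even ring network} if its simplices are colored black and white so that neighbors differ in color, and
\begin{equation}\label{eq:hall}
|\Gamma(X)|+t(X)\ge |X|+d\qquad\text{for every nonempty set $X$ of black simplices.}
\end{equation}

This hypothesis is inherited from the bulk. Suppose that in an infinite bipartite network of degree $d+1$, every nonempty finite black set $X$ has at least $|X|+d$ neighbors. Then every finite subgraph satisfies (\ref{eq:hall}), because each lost neighbor leaves a free corner on $X$. The bulk condition is isoperimetric. The cluster $X\cup\Gamma(X)$ has $(d+1)(|\Gamma(X)|-|X|)$ outgoing edges, so we are asking that this number be smallest when $X$ is a single simplex.

For example, in the $d$-dimensional diamond net the black vertex $z\in\mathbb{Z}^d$ is adjacent to the white vertices $z,z+e_1,\dots,z+e_d$. If $z$ is lexicographically last in $X$, then $\Gamma(X)$ contains the white copy of $X$ and the $d$ further vertices $z+e_i$. Hence every finite piece of this net is an even ring network. So is every $d$-regular bipartite graph, such as the sodalite cage for $d=3$, since there $t(X)=|X|$ and $|\Gamma(X)|\ge d$.

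\subsection{Counting degrees of freedom}

We encode a rigid motion $x\mapsto Wx+b$, with $W$ skew, by the alternating form
\[
A\big((x,\alpha),(y,\beta)\big)=\langle Wx,y\rangle+\alpha\langle b,y\rangle-\beta\langle b,x\rangle
\]
on $\R^{d+1}$. Put $p=(x,1)$. Bodies with motions $A$ and $A'$ have the same velocity at $x$ exactly when $(A-A')(p,\cdot)=0$. For $f=(y,\beta)$, the single equation $(A-A')(p,f)=0$ says that their relative velocity at $x$ is orthogonal to $y-\beta x$. Scaling $p$ changes neither condition, so we may take $p$ and $f$ to be generic vectors in $\R^{d+1}$.

An \emph{assembly} is a finite set $B$ of bodies linked by \emph{junctions}. Each junction $J$ has a set of bodies $V_J\subseteq B$, a list of parameters $\pi_J$, and a weight $w_J$. There are two kinds.
\begin{itemize}
\item A \emph{simplex junction} is an extra body, not in $B$, pinned at points $p_1,\dots,p_{d+1}$ to $d+1$ distinct bodies of $B$. Its weight is $1/d$.
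\item A \emph{$j$-fold contact} between distinct bodies $u,u'$ imposes $(A_u-A_{u'})(p,f_i)=0$ for $i=1,\dots,j$. Its weight is $j/D$. We require $j\le(d+1)/2$ or $j=d=2$.
\end{itemize}
A $1$-fold contact is a bar, and in the plane a $2$-fold contact is a pin. The list $\pi$ of all parameters is generic.

A \emph{motion} is a family $A=(A_u)_{u\in B}$ that satisfies the contacts and extends to the extra bodies. The extension is unique, because $p_1,\dots,p_{d+1}$ is a basis. A simplex junction adds $D$ unknowns and $2D$ equations. So for either kind of junction, the net number of constraints is $Dw_J(|V_J|-1)$.

For finite lists $a,b$ of real numbers, let $h(a\mid b)$ be the transcendence degree of $\Q(a,b)$ over $\Q(b)$. Put
\[
I(a;b)=h(a)-h(a\mid b)=h(b)-h(b\mid a).
\]
We use three standard facts.
\begin{itemize}
\item[(T1)] We have $h(a,b\mid c)=h(b\mid c)+h(a\mid b,c)$, and enlarging $\Q(b)$ cannot increase $h(a\mid b)$.
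\item[(T2)] If $a$ lies on a $k$-dimensional variety defined over $\Q(b)$, then $h(a\mid b)\le k$. If $a\in\R^M$ satisfies polynomial equations over $\Q(b)$ whose Jacobian at $a$ has rank $\rho$, then $h(a\mid b)\le M-\rho$.
\item[(T3)] A $k$-dimensional linear space defined over $\Q(b)$ contains an element $a$ with $h(a\mid b)=k$.
\end{itemize}

Write $\Delta_J$ for the list of differences $A_u-A_{u'}$ with $u,u'\in V_J$. The first lemma says that the relative motion at a junction always reveals a definite amount about the geometry of that junction, however degenerate the motion may be.\footnote{Treating $h$ as an entropy, and conditioning one color class on the other, follows Kahn \cite{Kahn}. Inequality (\ref{eq:shearer}) is a case of Shearer's lemma \cite{CGFS}.}

\begin{lemma}\label{lem:local}
For every motion of an assembly and every junction $J$,
\[
I(\Delta_J;\pi_J)\ge w_J\,h(\Delta_J).
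\]
\end{lemma}

\begin{proof}
\emph{Contacts.} Put $F=A_u-A_{u'}$. We may assume $F\ne0$. If $F(p,\cdot)\ne0$, then each $f_i$ lies in a hyperplane defined over $\Q(F,p)$. Hence $I\ge j\ge (j/D)h(F)$.

If $F(p,\cdot)=0$, let $\rho\ge2$ be the rank of $F$. Since $p\in\ker F$, we have $I\ge\rho$. Alternating forms of rank $\rho$ make up a variety of dimension
\[
\rho(d+1-\rho)+\binom{\rho}{2}=\frac{\rho(2d+1-\rho)}{2}\le\frac{\rho(2d-1)}{2}.
\]
So it suffices that $j(2d-1)\le 2D$, which holds for all the allowed values of $j$.

\emph{Simplex junctions.} Let $A_0$ be the motion of the extra body and $A_1,\dots,A_{d+1}$ the motions of the bodies pinned to it. Put $F_i=A_i-A_0$, so that $F_i(p_i,\cdot)=0$. Write $p=(p_i)$, $F=(F_i)$, $\Delta=\Delta_J$ and $I=I(\Delta;p)$.

Consider the $D$ polynomials
\[
\phi_{ij}(z)=(A_i-A_j)(z_i,z_j)=\phi_{ji}(z),\qquad i\ne j,
\]
in vectors $z_1,\dots,z_{d+1}$. They have coefficients in $\Q(\Delta)$ and vanish at $z=p$. At that point the derivative of $\phi_{ij}$ with respect to $z_i$ is $(F_i-F_j)(\cdot,p_j)=F_i(\cdot,p_j)$. The linear relations among their gradients are therefore the arrays $\omega_{ij}=\omega_{ji}$ with
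\begin{equation}\label{eq:relation}
F_i\Big(\,\cdot\,,\ \sum_{j\ne i}\omega_{ij}p_j\Big)=0\qquad\text{for all }i.
\end{equation}
Let $\sigma$ be the dimension of this space of relations. As $p$ is generic, (T2) gives
\begin{equation}\label{eq:info}
I\ge D-\sigma .
\end{equation}

By (T3), we can choose $d-1$ solutions $\omega=(\omega^1,\dots,\omega^{d-1})$ of (\ref{eq:relation}) with $h(\omega\mid p,F)=(d-1)\sigma$. Let $M_i$ be the $d\times(d-1)$ matrix with entries $\omega^k_{ij}$, where $j\neq i$ and $1\le k\le d-1$. Let $r_i$ be its rank.

The vectors $p_j$ form a basis, so by (\ref{eq:relation}) the kernel of $F_i$ contains a subspace of dimension $r_i+1$ defined over $\Q(p,\omega)$. This subspace is spanned by $p_i$ and the vectors $\sum_j\omega^k_{ij}p_j$. Hence
\begin{equation}\label{eq:Fi}
h(F_i\mid p,\omega)\le\binom{d-r_i}{2}.
\end{equation}
On the other hand, the dimension of the variety of $d\times(d-1)$ matrices of rank $r_i$ gives
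\begin{equation}\label{eq:Mi}
h(M_i)\le r_i(2d-1-r_i)=2\binom d2-2\binom{d-r_i}{2}.
\end{equation}
Choose a transcendence basis of $\Q(\omega)$ among the entries of $\omega$. Each entry $\omega^k_{ij}$ occurs in two of the matrices, namely $M_i$ and $M_j$. Therefore
\begin{equation}\label{eq:shearer}
h(\omega)\le\tfrac12\sum_i h(M_i).
\end{equation}
When we combine (\ref{eq:Fi})--(\ref{eq:shearer}), the unknown ranks cancel:
\[
h(F\mid p)+(d-1)\sigma=h(F,\omega\mid p)\le h(\omega)+\sum_i h(F_i\mid p,\omega)\le(d+1)\binom d2=(d-1)D .
\]
By (\ref{eq:info}), $h(F\mid p)\le(d-1)I$. Since $\Delta$ is a function of $F$, we conclude that
\[
h(\Delta)=I+h(\Delta\mid p)\le I+h(F\mid p)\le dI. \qedhere
\]
\end{proof}

For a partition $\cP$ of $B$, let $c_J(\cP)$ be the number of parts that meet $V_J$. Put
\[
\mu=\max_{\cP}\Big[\,|\cP|-\sum_J w_J\big(c_J(\cP)-1\big)\Big].
\]
The next lemma passes from the junctions to the whole assembly.\footnote{Partitioning the vertices of a hypergraph by a flag is a device that Chen and Zhang \cite{CZ} used for list decoding. We apply it to fields, one coordinate at a time.}

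\begin{lemma}\label{lem:partition}
Every family $A=(A_u)_{u\in B}$ satisfies $h(A)-\sum_Jw_Jh(\Delta_J)\le D\mu$.
\end{lemma}

\begin{proof}
Let $A^k$ and $\Delta_J^k$ be the lists of $k$th coordinates, for $1\le k\le D$, and let $A^{<k}=(A^1,\dots,A^{k-1})$. By (T1),
\[
h(A)=\sum_kh(A^k\mid A^{<k}),\qquad h(\Delta_J)\ge\sum_kh(\Delta_J^k\mid A^{<k}).
\]
It is enough to show that each $k$ contributes at most $\mu$.

Fix $k$ and a body $u_0$, and put $a_u=A^k_u-A^k_{u_0}$. Let $K_0$ be the algebraic closure of $\Q(A^{<k})$ in $\mathbb{C}$. As long as some $a_u$ lies outside $K_{i-1}$, choose one and let $K_i$ be the algebraic closure of $K_{i-1}(a_u)$. Suppose that the process stops at $K_r$. Then $h(A^k\mid A^{<k})\le r+1$.

Call the least $i$ with $a_u\in K_i$ the \emph{level} of $u$. The levels define a partition $\cP$ with $r+1$ parts. Suppose that $u_1,\dots,u_c\in V_J$ have levels $i_1<\dots<i_c$. For $l\ge2$, the difference $a_{u_l}-a_{u_1}$ lies in $K_{i_l}$ but not in $K_{i_l-1}$. These $c-1$ differences are therefore algebraically independent over $K_0$. Thus $h(\Delta^k_J\mid A^{<k})\ge c_J(\cP)-1$, and the contribution of $k$ is at most $\mu$.
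\end{proof}

\begin{theorem}\label{thm:count}
The motion space of an assembly has dimension $m\le D\mu$. Suppose that
\begin{equation}\label{eq:sparse}
\sum_Jw_J\max\big(|V_J\cap Z|-1,\,0\big)\le|Z|-1\qquad\text{for every nonempty }Z\subseteq B.
\end{equation}
Then the assembly is stress-free. If equality also holds for $Z=B$, then in every motion all the bodies move together.
\end{theorem}

\begin{proof}
By (T3), there is a motion with $h(A\mid\pi)=m$. Genericity gives $h(\pi)=\sum_J h(\pi_J)$, and (T1) gives $h(\pi\mid A)\le\sum_Jh(\pi_J\mid\Delta_J)$. Using Lemma~\ref{lem:local},
\[
h(A)-m=h(\pi)-h(\pi\mid A)\ge\sum_JI(\Delta_J;\pi_J)\ge\sum_Jw_Jh(\Delta_J).
\]
Lemma~\ref{lem:partition} now gives $m\le D\mu$.

Summing (\ref{eq:sparse}) over the parts of a partition $\cP$ gives $\sum_J w_J(|V_J|-c_J(\cP))\le|B|-|\cP|$. Hence
\[
m\le D|B|-\sum_JDw_J(|V_J|-1).
\]
The right side is the number of unknowns minus the number of equations, so the equations are independent. If equality holds in (\ref{eq:sparse}) for $Z=B$, then $m=D$.
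\end{proof}

\subsection{Anchoring with sliders}

A \emph{slider} makes the velocity of a free corner orthogonal to a given direction. Suppose that the free corner $c$ receives $j(c)$ sliders, where $0\le j(c)\le d$. It is then confined to a flat of dimension $d-j(c)$. Define its \emph{excess} by
\[
\eps(c)=2j(c)-d .
\]
We write $j(\cdot)$ and $\eps(\cdot)$ for sums over a set of free corners, or over the free corners of a set of simplices. A free corner has the color of its simplex.

\begin{theorem}\label{thm:slide}
Let $G$ be an even ring network in $\R^d$, with sliders such that
\begin{itemize}
\item[(i)] the total excess is $0$;
\item[(ii)] $\eps(c)\le1$ at black corners and $\eps(c)\ge-1$ at white corners;
\item[(iii)] $\eps(S)\le\delta(S)$ for every set $S$ of simplices that contains all the neighbors of its black members.
\end{itemize}
Then the network is isostatic.
\end{theorem}

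\begin{proof}
We build an assembly. Its bodies are the black simplices, a ground body $g$, and one auxiliary body for each white free corner. Each white simplex becomes a simplex junction, pinned to its black neighbors and to the auxiliary bodies of its free corners. A black free corner $c$ becomes a $j(c)$-fold contact with $g$, which (ii) allows. The auxiliary body of a white free corner $c$ is joined to $g$ by $D-d+j(c)$ bars.

We check (\ref{eq:sparse}). Let $X$ be the set of black simplices in $Z$, and let $L$ be the set of white corners whose auxiliary bodies are in $Z$. Let $Y$ be the set of white simplices pinned to some body of $Z$. The number of such pins is
\[
q=(d+1)|X|-t(X)+|L|,
\]
and the simplex junctions contribute $(q-|Y|)/d$ to the left side of (\ref{eq:sparse}).

Suppose first that $g\notin Z$, so that the contacts contribute nothing. If $X$ is empty, then $q-|Y|\le|L|-1\le d(|Z|-1)$. Otherwise $|Y|\ge|\Gamma(X)|$, and (\ref{eq:hall}) gives
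\[
q-|Y|\le d(|X|-1)+|L|\le d(|Z|-1).
\]

Now suppose that $g\in Z$. Then $2D$ times the left side of (\ref{eq:sparse}) minus $2D$ times the right side is
\[
(d+1)(q-|Y|)+2j(X)+2j(L)-2d|L|-2D|X| .
\]
Substituting $2D|X|=d\,(q+t(X)-|L|)$ turns this into
\begin{equation}\label{eq:defect}
\eps(X)+\eps(L)-\big[(d+1)|Y|-q\big].
\end{equation}
Put $S=X\cup Y$, and let $L'$ be the set of free corners of $Y$ that are not in $L$. Since $\Gamma(X)\subseteq Y$, the bracket equals $\delta(S)+|L'|$. So (\ref{eq:defect}) equals
\[
\big[\eps(S)-\delta(S)\big]-\big[\eps(L')+|L'|\big],
\]
which is at most $0$ by (ii) and (iii). For $Z=B$ it equals $0$ by (i). By Theorem~\ref{thm:count}, the assembly has no nonzero motion with $g$ at rest.

It remains to replace the auxiliary bodies by sliders. Keep $g$ at rest. The bars of the auxiliary body at $c$ allow it a space of motions of dimension at least $d-j(c)$. No nonzero motion in this space fixes the point $c$, since the auxiliary body could then move by itself. So the velocities that these motions give to $c$ form a space $U_c$ of dimension at least $d-j(c)$. Choose $j(c)$ slider directions at $c$ whose orthogonal complement is contained in $U_c$.

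Every motion of $G$ that respects these sliders, and those at the black corners, extends to the assembly. It is therefore zero. By (i) and (\ref{eq:maxwell}), the constraint matrix is square. It is nonsingular for this choice of directions, and hence for generic ones.
\end{proof}

The hypotheses on the sliders can always be met, with the constraints spread as evenly as parity permits.

\begin{corollary}\label{cor:uniform}
Let $G$ be an even ring network in $\R^d$.
\begin{itemize}
\item[(a)] If $d$ is even, placing $d/2$ sliders at every free corner makes $G$ isostatic.
\item[(b)] If $d$ is odd, one can find in linear time half of the free corners such that placing $(d+1)/2$ sliders at each of them, and $(d-1)/2$ at each of the others, makes $G$ isostatic.
\item[(c)] Without boundary conditions, $G$ is stress-free and has exactly $dt/2$ independent motions, counting the trivial ones.
\end{itemize}
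\end{corollary}

\begin{proof}
In (a) every excess is $0$, so Theorem~\ref{thm:slide} applies.

For (b), add a vertex $\infty$, and for each free corner add an edge from its simplex to $\infty$. Every simplex now has even degree $d+1$, so $\infty$ has even degree too. Orient each component along an Euler tour. Put $\eps(c)=1$ if the edge of $c$ points away from $\infty$, and $\eps(c)=-1$ otherwise. As many edges enter any set $S$ of simplices as leave it. Hence $|\eps(S)|\le\delta(S)$, which gives (i) and (iii), and (ii) is immediate.

For (c), the $de$ equations at the shared corners are rows of a nonsingular matrix. Now use (\ref{eq:maxwell}).
\end{proof}

For tetrahedra, this says that half of the free corners slide on wires and the other half on surfaces.

\subsection{Anchoring with immobilized corners}

Immobilizing a corner is the case $j(c)=d$. Call a simplex \emph{interior} if it has no free corner.

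\begin{theorem}\label{thm:anchor}
Let $G$ be an even ring network in $\R^d$ in which no simplex has two free corners. Suppose that the subgraph induced by the interior simplices has a perfect matching. Then half of the free corners are white, and immobilizing them makes $G$ isostatic.
\end{theorem}

\begin{proof}
Take $j=d$ at white corners and $j=0$ at black corners, so that (ii) holds. Let $S$ consist of a black set $X$ and a white set $Y\supseteq\Gamma(X)$. Then
\[
\delta(S)=(d+1)(|Y|-|X|)-t(Y)+t(X),\qquad \eps(S)=d\,\big(t(Y)-t(X)\big),
\]
and so
\[
\delta(S)-\eps(S)=(d+1)\big[(|Y|-t(Y))-(|X|-t(X))\big].
\]
The two terms in the bracket count the interior simplices of $Y$ and of $X$. The matching sends those of $X$ injectively to those of $Y$, which proves (iii). When $S$ is all of $G$, the bracket and $\delta(S)$ both vanish. This proves (i) and shows that half of the free corners are white.
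\end{proof}

The theorem applies, for instance, to every $d$-regular bipartite cage, since such a cage has no interior simplex.

In the plane a pin is itself an allowed contact, so no coloring is needed. The counts that result are those used in \cite{TNRSST}. What we add is a way to choose the anchors without a boundary cycle.

\begin{theorem}\label{thm:plane}
Let $G$ be a connected network in $\R^2$, with rings of any sizes, such that $\delta(S)+t(S)\ge3$ for every nonempty set $S$ of triangles. Its free corners can be joined in pairs by edge-disjoint paths of $G$, with one corner left over if $t$ is odd. For any such pairing, immobilizing one corner of each pair and placing one slider at the leftover corner, if there is one, makes $G$ isostatic. If the hypothesis on $S$ fails, no boundary condition makes $G$ isostatic.
\end{theorem}

\begin{proof}
Work upward from the leaves of a rooted spanning tree. At each triangle, pair off its own free corners and those passed up by its children, and pass at most one corner to its parent. This gives the required paths, some of which may have length zero.

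Form an assembly whose bodies are the triangles and the ground $g$, and whose junctions are all contacts. A set $S$ of triangles spans $e(S)$ edges, where $2e(S)=3|S|-\delta(S)-t(S)$. For $Z=S$, condition (\ref{eq:sparse}) reads $2e(S)\le3|S|-3$, which is the hypothesis.

For $Z=S\cup\{g\}$ it reads $2e(S)+j(S)\le3|S|$, or equivalently $j(S)-t(S)\le\delta(S)$. An immobilized corner contributes $1$ to the left side, its partner contributes $-1$, and the leftover corner contributes $0$. Pairs inside $S$ cancel, and pairs with exactly one end in $S$ use distinct edges leaving $S$. So the inequality holds, with equality when $S$ is all of $G$, and Theorem~\ref{thm:count} applies.

Finally, if the hypothesis fails for $S$, then $2e(S)>3|S|-3$, and the constraints inside $S$ are already dependent.
\end{proof}

Triangle ring networks satisfy this hypothesis by Lemma~1 of \cite{TNRSST}. Pairing consecutive free corners along their boundary cycle recovers the alternating anchors of that paper.

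\subsection{Closed networks and stressed regions}

The same count applies when there is no surface at all.

\begin{theorem}\label{thm:closed}
Let $G$ be a $(d+1)$-regular bipartite graph with $b$ vertices of each color. Suppose that $|\Gamma(X)|\ge\min(|X|+d,\,b)$ for every nonempty black set $X$. Then the generic network is rigid in $\R^d$. Equivalently, the line graph of $G$ is generically rigid in $\R^d$.
\end{theorem}

\begin{proof}
Take the black simplices as bodies and the white ones as junctions. For any partition $\cP$ of the bodies,
\[
\sum_J\big(c_J(\cP)-1\big)=\sum_{X\in\cP}\big(|\Gamma(X)|-|X|\big).
\]
Suppose that $k$ of the parts have $|\Gamma(X)|=b$. Together they contribute at least $(k-1)b\ge(k-1)d$ if $k\geq1$. Every other part contributes at least $d$. So the sum is at least $d(|\cP|-1)$, and $\mu\le1$. Theorem~\ref{thm:count} gives $m\le D$.
\end{proof}

In matching theory this hypothesis is known as $d$-extendability \cite{Plu}. The line graphs in question are $2d$-regular, so they have only $D$ more bars than rigidity requires, however large they are.

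For $d\ge3$, some hypothesis beyond Maxwell's count is needed even when all rings are even. The network $K_{d+1,d}$, with $d+1$ black simplices, satisfies (\ref{eq:hall}) and has $t=d+1$. By Corollary~\ref{cor:uniform}(c), it is rigid and stress-free. Take two copies, exchange the colors in one, and join them at two pairs of free corners. Since $2d\le D$, every subgraph with $n'$ vertices and $e'$ edges still satisfies $de'\le D(n'-1)$. Yet both copies fix the distance between the two new joints, so the network has a stress.

\section{Conclusions}

Sliding boundary conditions make a generic even ring network isostatic in every dimension, with the missing constraints shared evenly among the free corners. No boundary cycle or embedding enters the argument, so holes need no separate treatment. Under a matching condition, the sliders can be replaced by anchors on one sublattice. In the plane, anchors can be found for every connected stress-free network.

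The step that removes the restriction on dimension is Lemma~\ref{lem:local}. A single pin satisfies its inequality in the plane, and a whole simplex with its $d+1$ pins satisfies it for every $d$. Even rings allow us to group all the pins into such simplices.

This also marks the limits of the results. For $d\ge3$ we do not treat odd rings, and we do not claim that (\ref{eq:hall}) is necessary. In three dimensions, individual networks outside our hypotheses can be analyzed using \cite{JJV,JT}. For $d\ge4$ the case of odd rings is left open. As in \cite{TNRSST}, the geometry is generic, and exactly regular simplices are not covered.

\appendix

\section{Implementation details}

\subsection{First-order geometric constraints}

Use the $e+t$ corners as joints and the edges of the simplices as bars. A bar with ends $x,x'$ gives the row $\langle x-x',\dot x-\dot x'\rangle=0$. A slider at $x$ with direction $s$ gives the row $\langle s,\dot x\rangle=0$. With any of the boundary conditions above, there are $Dn+dt/2=d(e+t)$ rows and equally many columns. For generic corner positions, slider directions drawn independently and uniformly from the unit sphere give a nonsingular matrix with probability one.

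\subsection{Testing the hypothesis}

\begin{enumerate}
\item Attach a new white vertex at every black free corner.
\item For each black vertex $u$ in turn, temporarily add $d$ copies of $u$, and look for a matching that covers all black vertices.
\item Accept if all these matchings exist.
\end{enumerate}
By Hall's theorem, this accepts exactly when (\ref{eq:hall}) holds. If it rejects, the test can be repeated with the colors exchanged.

\subsection{Implementing the boundary conditions}

\begin{enumerate}
\item For sliding conditions with $d$ even, give every free corner $d/2$ random directions.
\item For sliding conditions with $d$ odd, join the free corners to a new vertex and traverse an Euler tour. Use $(d+1)/2$ directions where the tour enters the sample and $(d-1)/2$ where it leaves.
\item For anchored conditions, select the corners by Theorem~\ref{thm:anchor}, or in the plane by the spanning tree sweep of Theorem~\ref{thm:plane}. Set their velocities to zero, and add the slider at the leftover corner if there is one.
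\end{enumerate}

\end{document}
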